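\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\kms{\operatorname{KMS}}
\def\Irr{\operatorname{Irr}}
\def\lcm{\operatorname{lcm}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\CD{\mathcal{D}}
\def\CP{\mathcal{P}}
\def\CQ{\mathcal{Q}}
\def\Tsub{T^{\mathrm{sub}}}
\def\Tas{T^{\mathrm{as}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states within the critical interval]{Equilibrium states on right LCM semigroup $C^*$-algebras within the critical interval}
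\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the KMS-states on the $C^*$-algebra of a right LCM monoid at every positive inverse temperature, for the dynamics given by any scale whose range has $1$ as an isolated point. We assume neither convergence of the $\zeta$-function nor a uniqueness criterion. For a class of scales that contains all generalised scales, and under a finiteness condition, we continue the low temperature parametrisation by traces through the whole critical interval. The examples include a cancellative monoid with a dense set of phase transitions, and a faithful self-similar action of $\Z$ whose $\kms_1$-states form the Poulsen simplex.
\end{abstract}

\maketitle

\section{Introduction}

The equilibrium states of a $C^*$-dynamical system are easiest to describe when its partition function converges, because they are then typically given by a Gibbs formula. At higher temperatures the formula breaks down, and the usual aim is to prove that just one equilibrium state is left. The Toeplitz algebra of $\N\rtimes\N^\times$, analysed by Laca and Raeburn \cite{LR}, is a model for this pattern. The present article deals with semigroup $C^*$-algebras in the remaining situation, where the partition function diverges and equilibrium fails to be unique.

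Afsar, Brownlowe, Larsen and Stammeier \cite[Theorem~4.3]{ABLS} unified a number of case studies by means of admissible right LCM monoids $S$, with the dynamics coming from a generalised scale $N\colon S\to\N^\times$. Above a critical value $\beta_c$, they parametrised the $\kms_\beta$-states on $C^*(S)$ by the traces on the $C^*$-algebra of the core $S_c$. On the critical interval $[1,\beta_c]$ they gave two sufficient conditions for uniqueness, in terms of the action $\alpha\colon S_c\curvearrowright S/_\sim$. One is that $\alpha$ be almost free. The other is that $\beta_c=1$, $\alpha$ be faithful, and $S$ have finite propagation. Brownlowe, Larsen, Ramagge and Stammeier \cite{BLRS} removed every admissibility condition except the existence of a generalised scale, weakened the conditions for uniqueness, and described the $\kms_1$-states as fixed points of certain maps on traces. Neshveyev and Stammeier \cite{NS} then treated arbitrary scales $N\colon S\to[1,\infty)$. They characterised existence and uniqueness, and found all $\kms_\beta$-states when $\zeta(\beta)<\infty$. Their introduction singles out the case where $\zeta(\beta)=\infty$ and uniqueness fails as the remaining problem. Laca and Schulz \cite{LS} have since solved this problem for $\N^\times\ltimes\Z$ and some closely related monoids.

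Our main result, Theorem~\ref{thm:main}, addresses the problem on two levels. First, let $S$ be any right LCM monoid, and $N$ any scale such that $1$ is isolated in $N(S)$. This holds if $N$ takes integer values or $S$ is finitely generated. It is known from \cite{NS} that a $\kms_\beta$-state is then determined by its restriction to $C^*(\ker N)$. For every $\beta>0$ we determine exactly which traces occur as restrictions. The answer is a subinvariance condition, of the kind found by Laca and Neshveyev for Pimsner algebras \cite{LN} and extended to product systems in \cite{ALN,GLL}. The latter results classify gauge-invariant states. Applied to $C^*(S)$ as the algebra of a product system with one-dimensional fibres, they therefore detect at most one state for each $\beta$. We do not assume that there is a product system over $C^*(\ker N)$, and the action of $\ker N$ on $S/_\sim$ may have infinite orbits. We work with least fixed points of partial bijections of $S/_\sim$ instead.

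Second, we solve the subinvariance condition. Suppose that $N$ is a generalised scale, and let $L_p$ be the transfer operator on traces attached to an irreducible element $p$ of $N(S)$. We impose one finiteness condition, which follows from almost freeness and also from finite propagation. For every $\beta>1$, the map $\tau\mapsto\psi_{\beta,\tau}$ of \cite{ABLS} then turns out to be an affine homeomorphism from the set of traces with
\begin{equation}\label{eq:intro}
\sum_{p\in\Irr(N(S))}p^{1-\beta}\,\lvert\tau(g)-(L_p\tau)(g)\rvert<\infty\quad\text{for all } g\in G
\end{equation}
onto the $\kms_\beta$-states, where $G$ is the enveloping group of $S_c$. The condition is empty for $\beta>\beta_c$, so one statement covers both sides of the critical temperature. At $\beta=1$ the states are governed by the subgroup of $G$ that acts trivially on $S/_\sim$. This confirms, under our finiteness condition, the role as a periodicity group suggested for it in \cite[Section~10]{ABLS}. We prove both results for the larger class of \emph{graded} scales.

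The theorem also shows that faithfulness of $\alpha$ is not sufficient for uniqueness, even at $\beta=1$ and for cancellative $S$. This answers the sufficiency part of \cite[Question~10.2]{ABLS}. The necessity part was answered in \cite{BLRS}.

Section~\ref{sec:background} recalls what we need from the literature, and Section~\ref{sec:setting} introduces the notions used in the theorem. The theorem is stated in Section~\ref{sec:main} and applied to examples in Section~\ref{sec:examples}. Its proof occupies Sections~\ref{sec:constraints}--\ref{sec:critical}, and Section~\ref{sec:questions} records what it leaves open.

\section{Background}\label{sec:background}

\subsection{Right LCM monoids and scales}
Throughout, $S$ is a countable right LCM monoid. Thus $S$ is left cancellative, and each $sS\cap tS$ is empty or of the form $rS$. A \emph{scale} is a nontrivial homomorphism $N\colon S\to([1,\infty),\cdot)$. We put $K:=\ker N=N^{-1}(1)$, and call $N$ \emph{discrete} if
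\[\lambda:=\inf\{N_s\mid s\in S\setminus K\}>1.\]
By \cite[Lemma~3.1 and Remark~3.2]{NS}, there is no $\kms_\beta$-state for any $\beta>0$ unless
\begin{equation}\label{eq:standing}
sK\cap aS\neq\emptyset\quad\text{for all } s\in S,\ a\in K.
\end{equation}
We therefore assume \eqref{eq:standing} from now on. It implies $aK\cap bK\neq\emptyset$ for $a,b\in K$. Hence, if $a\mapsto\bar a$ is the universal homomorphism from $K$ to a group $G$, every element of $G$ has the form $\bar a\bar b^{-1}$.

Write $s\sim t$ if $sa=tb$ for some $a,b\in K$, and let $X:=S/_\sim$. The following facts are proved in \cite[Section~3]{NS}. The set $X$ is partially ordered by $[s]\leq[t]\Leftrightarrow tK\cap sS\neq\emptyset$, with least element $o:=[1]$. If $sS\cap tS=rS$, then $[r]$ is the least upper bound $[s]\vee[t]$. If $sS\cap tS=\emptyset$, there is no upper bound and we write $[s]\vee[t]=\infty$. The formula $s[t]=[st]$ defines an action of $S$ on $X$.

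By left cancellation, $s$ acts as an order isomorphism from $X$ onto $\{x\mid x\geq[s]\}$. The scale descends to $X$, and so
\begin{equation}\label{eq:gap}
x<z\quad\Longrightarrow\quad N_z\geq\lambda N_x.
\end{equation}
We put $N_\infty:=\infty$. The $\zeta$-function of $N$ is $\zeta(\beta):=\sum_{x\in X}N_x^{-\beta}$.

\subsection{Generalised scales}\label{subsec:gen}
The core $S_c$ consists of those $a\in S$ for which $aS$ meets every principal right ideal. A scale $N\colon S\to\N^\times$ is a \emph{generalised scale} \cite[Definition~3.1]{ABLS} if the following holds for each $n\in N(S)$. The set $N^{-1}(n)$ has exactly $n$ classes for the relation $sS_c\cap tS_c\neq\emptyset$. For any representatives $s_1,\dots,s_n$ of these, the ideals $s_iS$ are disjoint and every principal right ideal meets one of them.

By \cite[Proposition~3.6]{ABLS}, a generalised scale has $K=S_c$, and $sS\cap tS=rS$ implies that $N_r$ is the least common multiple of $N_s$ and $N_t$ in $N(S)$. In particular, \eqref{eq:standing} holds. By \cite[Proposition~2.1]{Sta}, $N(S)$ is the free abelian monoid on its set $\Irr(N(S))$ of irreducible elements.

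\subsection{\texorpdfstring{$C^*$-algebras}{C*-algebras} and KMS-states}
The algebra $C^*(S)$ is universal for isometries $v_s$ such that $v_sv_t=v_{st}$, and such that $v_sv_s^*v_tv_t^*$ equals $v_rv_r^*$ if $sS\cap tS=rS$ and $0$ if $sS\cap tS=\emptyset$. It carries the dynamics $\sigma_h(v_s)=N_s^{ih}v_s$, $h\in\mathbb{R}$. The elements $\theta=v_sv_t^*$ span a dense $*$-subalgebra. With $N_\theta:=N_s/N_t$, a state $\psi$ is a $\kms_\beta$-state for $\beta>0$ precisely when
\begin{equation}\label{eq:kms}
\psi(\theta\theta')=N_\theta^{-\beta}\psi(\theta'\theta)
\end{equation}
for all such $\theta,\theta'$.

For $a\in K$ this gives $\psi(1-v_av_a^*)=0$. The GNS-vector of a KMS-state is separating \cite[Corollary~5.3.9]{BR}, so $\psi$ factors through the quotient $\CQ_N(S)$ of $C^*(S)$ by the relations $v_av_a^*=1$, $a\in K$. We work in this quotient from now on. For a generalised scale it is the core boundary quotient $\CQ_c(S)$ of \cite{ABLS}. It contains a unitary representation $u$ of $G$ with $u_{\bar a}=v_a$. It also contains well-defined projections $e_{[s]}:=v_sv_s^*$, and $e_xe_z=e_{x\vee z}$ with the convention $e_\infty=0$.

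A \emph{trace} on $G$ is a positive definite class function $\tau$ with $\tau(1)=1$. The traces form a compact convex set $T(G)$ under pointwise convergence. They correspond to the tracial states on $C^*(G)$, or equivalently on $C^*(K)$. Every $\kms_\beta$-state $\psi$ yields a trace $\tau_\psi(g):=\psi(u_g)$. The zero function counts as positive definite.

\section{The setting}\label{sec:setting}

Let $N$ be a discrete scale. The set $\Sigma:=\{v_sv_t^*\mid s,t\in S\}\cup\{0\}\subset\CQ_N(S)$ is a semigroup containing all $u_g$ and $e_x$. We write $\C\Sigma$ for its abstract semigroup algebra, with the zero of $\Sigma$ identified with $0$. Thus every function on $\Sigma$ vanishing at $0$ extends linearly to $\C\Sigma$. Let $\CD\subset\C\Sigma$ be the commutative subalgebra spanned by the $e_x$.

We first record what an element of $\Sigma$ does at a point of $X$ that it fixes. Let $Y$ be the quotient of $S\times G$ in which $[s,g]=[t,h]$ if and only if there are $a,b\in K$ with $sa=tb$ and $\bar a^{-1}g=\bar b^{-1}h$. This relation is transitive because any two elements of $K$ have a common right multiple in $K$. The right action $[s,g]h:=[s,gh]$ of $G$ is free by left cancellation in $S$, and its orbits are the fibres of $Y\to X$, $[s,g]\mapsto[s]$. The formula $r[s,g]:=[rs,g]$ defines an action of $S$ by injective $G$-equivariant maps, and $rY$ is the preimage of $\{x\mid x\geq[r]\}$.

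The next lemma is a version of the induced representations in \cite[Theorem~8.4]{ABLS} and \cite{BLRS}.

\begin{lemma}\label{lem:induced}
\leavevmode
\begin{enumerate}[(i)]
\item The semigroup $\Sigma$ acts on $Y$ and on $X$ by partial bijections, with $v_sv_t^*$ acting as $ty\mapsto sy$.
\item If $\theta\in\Sigma$ and $\theta[r,1]=[r,1]g$, then $\theta v_r=v_ru_g$.
\item Let $y\in Y$ have image $x\in X$, and let $\rho$ be a positive definite function on $G$. There is a positive functional $\omega_{y,\rho}$ on $\CQ_N(S)$ such that $\omega_{y,\rho}(\theta)=\rho(g)$ if $\theta y=yg$, and $\omega_{y,\rho}(\theta)=0$ if $\theta$ does not fix $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $rY$ intersect in the same way as the ideals $rS$, and $aY=Y$ for $a\in K$. Hence $\delta_y\mapsto\delta_{sy}$ defines a representation of $\CQ_N(S)$ on $\ell^2(Y)$, which gives (i).

The elements $v_{[s,g]}:=v_su_g$ are well defined, and they satisfy $v_rv_y=v_{ry}$ and $v_yu_g=v_{yg}$. Thus $\theta v_y=v_{\theta y}$ for $y$ in the domain of $\theta$, and (ii) follows.

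For (iii), write $\rho=\langle\pi(\cdot)\xi,\xi\rangle$ with $\pi$ a unitary representation. Consider the Hilbert space of functions $f$ on $Y$ with $f(y'g)=\pi(g)^{-1}f(y')$ and $\sum_{Y/G}\|f\|^2<\infty$. Put $(V_sf)(sy')=f(y')$, and $V_sf=0$ off $sY$. As above, this is a representation of $\CQ_N(S)$. Let $f$ be supported on $yG$ with $f(y)=\xi$. Its vector functional has the stated values.
\end{proof}

If $\theta x=x$ and $y\in Y$ lies over $x$, then $\theta y=yg$ for a unique $g\in G$. The conjugacy class of $g$ does not depend on $y$, and we denote it by $\theta|_x$. We let $G$ act through $u$, and write $g|_x$ for $u_g|_x$. Note that $g|_o$ is the class of $g$. For a generalised scale, this action on $X$ extends the action $\alpha$ of \cite{ABLS}.

\begin{lemma}\label{lem:least}
Let $\theta=v_sv_t^*$ and $x\in X$. If $N_\theta\neq1$, then $\theta$ has no fixed point in $X$. If $N_\theta=1$, put $x_0:=x\vee[t]$ and $x_{k+1}:=x_k\vee\theta x_k$, with $x_{k+1}=\infty$ when $x_k=\infty$. If $\theta$ has a fixed point above $x$, then it has a least one, and this equals $x_k$ for large $k$. Otherwise $N_{x_k}\to\infty$.
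\end{lemma}

\begin{proof}
The first claim holds because $N_{\theta z}=N_\theta N_z$. Let $N_\theta=1$. By \eqref{eq:gap}, either $N_{x_k}\to\infty$ or the sequence stabilises in $X$. In the second case $\theta x_k\leq x_k$ for large $k$. Both points have the same scale, so $\theta x_k=x_k$. Finally, if $z\geq x$ is fixed by $\theta$, then $z\geq[t]$, and $z\geq x_k$ for all $k$ by induction.
\end{proof}

We write $m(\theta,x)$ for the least fixed point of $\theta$ above $x$, with value $\infty$ if there is none, and put $m(\theta):=m(\theta,o)$.

\begin{definition}\label{def:sub}
For $\beta>0$ and $\tau\in T(G)$, define a linear functional on $\C\Sigma$ by
\begin{equation}\label{eq:phi}
\phi_{\beta,\tau}(\theta):=\begin{cases}N_{m(\theta)}^{-\beta}\,\tau(\theta|_{m(\theta)})&\text{if $\theta$ has a fixed point in $X$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
We call $\tau$ \emph{$\beta$-subinvariant} if, for every finite $F\subset X$, the function
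\[\tau_F(g):=\phi_{\beta,\tau}\Bigl(u_g\prod_{z\in F}(1-e_z)\Bigr)=\sum_{J\subset F}(-1)^{|J|}N_{m(g,\vee J)}^{-\beta}\,\tau(g|_{m(g,\vee J)})\]
is positive definite on $G$. Here $\vee\emptyset=o$, and terms involving $\infty$ are omitted. The set of these traces is denoted $\Tsub_\beta$.
\end{definition}

The condition simplifies for the following class of scales.

\begin{definition}\label{def:graded}
Let $P$ be the free abelian monoid on a countable set $\CP$, written multiplicatively. Let $n\mapsto N_n$ be a homomorphism $P\to[1,\infty)$ with $\inf_{p\in\CP}N_p>1$. The scale $N$ is \emph{graded} over $P$ if there is a surjective homomorphism $d\colon S\to P$ with $N_s=N_{d(s)}$ such that, for all $m,n\in P$,
\begin{enumerate}[(G1)]
\item the set $X_n:=\{[s]\mid d(s)=n\}$ is finite, and
\item every point of $X_{mn}$ lies above exactly one point of $X_m$.
\end{enumerate}
We then put $t_n=t_n(\beta):=|X_n|N_n^{-\beta}$, and define \emph{transfer operators} on bounded class functions on $G$ by
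\[(L_nf)(g):=\frac1{|X_n|}\sum_{x\in X_n,\ gx=x}f(g|_x).\]
\end{definition}

\begin{lemma}\label{lem:graded}
Let $N$ be graded and $m,n\in P$.
\begin{enumerate}[(i)]
\item We have $t_{mn}=t_mt_n$. The elements $e^{(n)}:=\sum_{x\in X_n}e_x\in\CD$ are sums of orthogonal idempotents, and $e^{(m)}e^{(n)}=e^{(\lcm(m,n))}$.
\item Let $z\in X_m$ and $g\in G$. If $gz\neq z$, then $g$ fixes no point above $z$. If $gz=z$, then
\[\sum_{x\in X_{mn},\ x\geq z,\ gx=x}f(g|_x)=|X_n|\,(L_nf)(g|_z).\]
\item We have $L_mL_n=L_{mn}$, and $L_n$ maps $T(G)$ continuously into itself.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $X_{mn}$ above $z=[r]\in X_m$ are those of $rX_n$, so (G2) gives $|X_{mn}|=|X_m||X_n|$. By (G2), distinct points of $X_n$ have no common upper bound. Let $\ell=\lcm(m,n)$, and suppose that $x\in X_m$ and $x'\in X_n$ have an upper bound. This bound lies above a point of $X_\ell$, which lies above $x$ and $x'$ by the uniqueness in (G2). Hence $x\vee x'\in X_\ell$. Each point of $X_\ell$ arises in this way from exactly one pair, and (i) follows.

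A fixed point above $z$ also lies above $gz$, which proves the first claim of (ii). If $gz=z$, then $u_gv_r=v_ru_h$ for some $h$ in the class $g|_z$, by Lemma~\ref{lem:induced}~(ii). Therefore
\begin{equation}\label{eq:cocycle}
g(rw)=r(hw)\ \text{ for } w\in X,\qquad g|_{rw}=h|_w\ \text{ if } hw=w.
\end{equation}
This gives the formula in (ii), and summing over $z$ gives $L_{mn}=L_mL_n$. Finally, for $\tau\in T(G)$ the class function $L_n\tau$ is an average of functions $g\mapsto\omega_{y,\tau}(u_g)$, so it is a trace. Continuity is clear.
\end{proof}

\begin{definition}\label{def:fp}
We say that $S$ has \emph{finite propagation at fixed points} if, for every $g\in G$, the set of conjugacy classes $C_g:=\{g|_x\mid x\in X,\ gx=x\}$ is finite.
\end{definition}

\begin{lemma}\label{lem:compare}
A generalised scale is graded over $P=N(S)$, with $d=N$, $\CP=\Irr(N(S))$ and $t_p=p^{1-\beta}$. If $\alpha$ is almost free, or if $S$ is admissible with finite propagation in the sense of \cite{ABLS}, then $S$ has finite propagation at fixed points.
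\end{lemma}

\begin{proof}
Only (G2) needs checking for the first claim. Let $x\in X_{mn}$. By Subsection~\ref{subsec:gen}, there is $z\in X_m$ with $x\vee z\neq\infty$, and then $N_{x\vee z}=mn$. Hence $z\leq x$. The point $z$ is unique because distinct points of $X_m$ have no common upper bound.

Let $g=\bar a\bar b^{-1}$. If $g=1$, then $C_g$ is a singleton. If $g\neq1$, almost freeness says that $g$ has finitely many fixed points. Finite propagation provides a transversal $\mathcal T$ for $X$ and factorisations $s=i(s)c(s)\in\mathcal TS_c$ such that $c(a\mathcal T)$ and $c(b\mathcal T)$ are finite. Every point of $X$ is $[bf]$ for some $f\in\mathcal T$. If $g$ fixes it, then $i(af)=i(bf)$, and $g|_{[bf]}$ is the class of $\overline{c(af)}\ \overline{c(bf)}^{\,-1}$.
\end{proof}

\section{The main theorem}\label{sec:main}

One more definition is needed to state the result.

\begin{definition}\label{def:as}
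Let $N$ be graded, and let $\beta>0$ satisfy $t_p\leq1$ for all $p\in\CP$. Put $\CP_\beta:=\{p\in\CP\mid t_p<1\}$. A trace $\tau$ is \emph{$\beta$-asymptotically invariant} if $L_p\tau=\tau$ for all $p\in\CP\setminus\CP_\beta$, and
\[\sum_{p\in\CP_\beta}\frac{t_p}{1-t_p}\,\lvert\tau(g)-(L_p\tau)(g)\rvert<\infty\quad\text{for all } g\in G.\]
The set of these traces is denoted $\Tas_\beta$. For finite $I\subset\CP_\beta$ we put
\[R_I:=\prod_{p\in I}(1-t_p)(1-t_pL_p)^{-1}.\]
\end{definition}

For a generalised scale and $\beta>1$ we have $t_p\leq2^{1-\beta}<1$, so the condition is \eqref{eq:intro}.

\begin{thm}\label{thm:main}
Let $N$ be a discrete scale satisfying \eqref{eq:standing} on a right LCM monoid $S$, and let $\beta>0$.
\begin{enumerate}
\item[(1)] The map $\psi\mapsto\tau_\psi$ is an affine homeomorphism from the $\kms_\beta$-states on $C^*(S)$ onto $\Tsub_\beta$. The state corresponding to $\tau$ is given by \eqref{eq:phi}.
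\end{enumerate}
Suppose in addition that $N$ is graded.
\begin{enumerate}
\item[(2)] A trace $\tau$ lies in $\Tsub_\beta$ if and only if $\prod_{p\in I}(1-t_pL_p)\tau$ is positive definite for every finite $I\subset\CP$. Such traces exist if and only if $t_p\leq1$ for all $p\in\CP$. Moreover, $\Tsub_\beta=\bigcap_{\beta'>\beta}\Tsub_{\beta'}$.
\end{enumerate}
Suppose further that $S$ has finite propagation at fixed points, and that $t_p\leq1$ for all $p\in\CP$.
\begin{enumerate}
\item[(3)] For $\tau\in\Tas_\beta$ the pointwise limit $R\tau:=\lim_{I\nearrow\CP_\beta}R_I\tau$ exists. The map $R$ is an affine homeomorphism from $\Tas_\beta$ onto $\Tsub_\beta$. Hence the $\kms_\beta$-states are parametrised by the $\beta$-asymptotically invariant traces.
\item[(4)] Assume that $t_p=1$ for all $p$, which for a generalised scale means $\beta=1$. Let $H$ be the kernel of the action of $G$ on $X$. Then $\psi\mapsto\tau_\psi|_H$ is an affine homeomorphism from the $\kms_\beta$-states onto the set of traces on $H$ that are invariant under conjugation by $G$ and fixed by every $L_p$.
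\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:necessary}, the continuous affine map in (1) is injective and takes values in $\Tsub_\beta$. It is surjective by Proposition~\ref{prop:construction}, and it is a homeomorphism because its domain is compact. Part (2) is Proposition~\ref{prop:graded}. Parts (3) and (4) follow from (1) together with Propositions~\ref{prop:as} and~\ref{prop:period}, respectively.
\end{proof}

\begin{remark}
Let $S$ be admissible and $\beta>1$. Then $R_I\tau$ is the normalisation of $\sum_{n\in\langle I\rangle}n^{1-\beta}L_n\tau$, where $\langle I\rangle$ is the monoid generated by $I$. So the state that (3) attaches to $\tau$ is the state $\psi_{\beta,\tau}$ of \cite[Section~8]{ABLS}.

If $\zeta(\beta)<\infty$, which can also happen at $\beta=\beta_c$, then $\Tas_\beta=T(G)$. If $\zeta(\beta)=\infty$ and $\alpha$ is almost free, then each $g\neq1$ has $(L_p\tau)(g)=0$ for all but finitely many $p$, and \eqref{eq:intro} forces $\tau(g)=0$. At $\beta=1$, part (4) gives uniqueness when $\alpha$ is faithful. The two uniqueness criteria of \cite[Theorem~4.3]{ABLS} thus appear as cases in which our parameter space is a point.
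\end{remark}

\begin{remark}
The new content of the theorem lies in (1), (3) and (4). Part (2) is the counterpart of the reduction to generators, and the resulting monotonicity in $\beta$, obtained in \cite{ALN} for product systems over free abelian and right-angled Artin monoids. For $\N^\times\ltimes\Z$ it is the subconformality condition of \cite{LS}. For a generalised scale at $\beta=1$ it amounts to the fixed point description in \cite{BLRS}. We include a direct proof because (3) depends on it.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A faithful self-similar action}
A faithful self-similar action has a unique $\kms_1$-state if it is finite state or, more generally, if the boundaries of its fixed point sets are null \cite{LRRW,BLRS,Yos}; see also \cite{MS}. The introduction of \cite{BLRS} leaves open whether the latter condition can fail.

Let $\Z$ act self-similarly on words in $\mathsf A=\{0,1,2,3,4\}$, with $k\in\Z$ acting on letters by
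\[\begin{array}{lll}
k(i)=(k+i)\bmod 2,& k|_i=\lfloor(k+i)/2\rfloor&\text{for } i=0,1,\\
k(i)=i,& k|_i=2k&\text{for } i=2,3,4.
\end{array}\]
The action is faithful, because on words in $\{0,1\}$ it is binary addition. By \cite[Subsection~5.3]{ABLS}, $S=\mathsf A^*\bowtie\Z$ is admissible with $\CP=\{5\}$, $\beta_c=1$ and $\alpha$ faithful. It is also right cancellative, since $k$ is determined by $i$, $k(i)$ and $k|_i$.

\begin{proposition}
The $\kms_1$-states on $C^*(S)$ are affinely homeomorphic to the probability measures on $\T$ that are invariant under $z\mapsto z^2$.
\end{proposition}

\begin{proof}
A positive definite function vanishing at the identity is zero. So by Theorem~\ref{thm:main}~(1) and (2), we need the traces on $\Z$ with $L_5\tau=\tau$. For odd $k$, put $f(j):=\tau(2^jk)$ for $j\geq0$ and $f(-1):=0$. The equation becomes
\[f(j)=\tfrac25f(j-1)+\tfrac35f(j+1)\quad\text{for } j\geq0,\]
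and its solutions are the multiples of $1-(2/3)^{j+1}$. This number is the value at $2^jk$ of the trace
\[\gamma:=\sum_{i\geq0}\tfrac13\bigl(\tfrac23\bigr)^i\,1_{2^i\Z}.\]
Thus $L_5\tau=\tau$ if and only if $\tau=\gamma c$ for a function $c$ with $c(2k)=c(k)$ for all $k\in\Z$. If $\tau$ is a trace, then so is $c=\lim_j\tau(2^j\,\cdot)$. If $c$ is a trace, then so is the product $\gamma c$. Since $\gamma>0$, the map $c\mapsto\gamma c$ is injective, and Herglotz's theorem finishes the proof.
\end{proof}

Measures on periodic orbits are dense among the invariant measures of the doubling map, so this simplex is the Poulsen simplex \cite{LOS}. By \cite[Theorem~4.3]{ABLS}, all these states factor through the boundary quotient of $C^*(S)$.

\subsection{Algebraic dynamical systems}
For a generalised scale, Theorem~\ref{thm:main}~(2) shows that the set of $\beta$ with a unique $\kms_\beta$-state is empty or an interval containing $1$. The next result shows that this interval can end anywhere in $(1,\beta_c)$, with or without its endpoint, and that phase transitions can be dense in the critical interval.

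\begin{proposition}
For $j\geq1$, let $B_j$ be a half-line $(b_j,\infty)$ or $[b_j,\infty)$ with $1<b_j<2$, and put $B_0:=(2,\infty)$. There is a cancellative admissible monoid with $\beta_c=2$, faithful $\alpha$ and finite propagation, whose $\kms_\beta$-states for each $\beta\geq1$ are affinely homeomorphic to the probability measures on $\T^{J_\beta}$, where $J_\beta:=\{j\geq0\mid\beta\in B_j\}$.
\end{proposition}

\begin{proof}
We first find disjoint sets $\CP_j$ of primes such that $\sum_{p\in\CP_j}p^{1-\beta}$ converges exactly for $\beta\in B_j$. The $n$-th prime satisfies $q_n\asymp n\log n$, so we can take $\CP_0:=\{q_n\mid n\text{ odd}\}$. For $j\geq1$, put $a_k:=k^{1/(b_j-1)}$ if $B_j$ is open and $a_k:=(k\log^2k)^{1/(b_j-1)}$ otherwise. The integers $n_k:=\lfloor a_k/\log a_k\rfloor$ increase strictly for large $k$. Let $\CP_j$ consist of the primes with indices $2^j(2n_k+1)$ for these $k$. They are comparable to $a_k$, which gives the required convergence.

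Let $P\subset\N^\times$ be generated by $\bigcup_j\CP_j$. Let $p\in\CP_j$ act on $G:=\bigoplus_{j\geq0}\Z$ by multiplying the $j$-th coordinate by $p$, and put $S:=G\rtimes P$. By \cite[Subsection~5.6]{ABLS}, $S$ is admissible with $N_{(h,n)}=n$, and $\alpha$ is faithful. The choice of $\CP_0$ gives $\beta_c=2$.

Write $n^{(j)}$ for the $\CP_j$-part of $n$, and use the transversal $\{(h,n)\mid0\leq h_j<n^{(j)}\text{ for all }j\}$. The core part of $(g,1)(h,n)$ has coordinates $\lfloor(g_j+h_j)/n^{(j)}\rfloor$, of modulus at most $|g_j|$. So $S$ has finite propagation.

The claim for $\beta=1$ now follows from Theorem~\ref{thm:main}~(4). Let $\beta>1$ and $p\in\CP_j$. Then $(L_p\tau)(g)=\tau(g)$ if $g_j=0$, and $(L_p\tau)(g)=0$ if $p\nmid g_j$. Hence \eqref{eq:intro} holds if and only if $\tau$ vanishes outside $\bigoplus_{j\in J_\beta}\Z$, and Theorem~\ref{thm:main}~(3) applies.
\end{proof}

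\subsection{Beyond generalised scales}

\begin{example}
Let $P$ and $n\mapsto N_n$ be as in Definition~\ref{def:graded}, and let $\eta$ be an action of $P$ on a finite group $G$ by endomorphisms. Consider $S=P\ltimes G$, with $(m,g)(n,h)=(mn,\eta_n(g)h)$. The scale $(n,g)\mapsto N_n$ is graded, with $X=P$ and $L_p\tau=\tau\circ\eta_p$. By Theorem~\ref{thm:main}~(3), the $\kms_\beta$-states for $\beta>0$ correspond to the traces on $G$ that are invariant under every endomorphism $\kappa$ with
\[\sum_{p\in\CP,\ \eta_p=\kappa}N_p^{-\beta}=\infty.\]
For $\N^\times\ltimes\Z/k\Z$ with $N_n=n$ and $0<\beta\leq1$, Dirichlet's theorem shows that these $\kappa$ are the automorphisms. The extremal states are then indexed by the divisors of $k$; compare \cite{LS}.
\end{example}

\begin{example}
Let a countable group $G$ act on a countable set $\Omega$, and let $i\mapsto N_i$ be a $G$-invariant function with $\inf_iN_i>1$. Give $S=(\bigoplus_\Omega\N)\rtimes G$ the scale $(x,g)\mapsto\prod_iN_i^{x_i}$. If $\Omega$ has an infinite orbit, then $N$ is not graded and $\zeta(\beta)=\infty$ for all $\beta$. We claim that the $\kms_\beta$-states for $\beta>0$ correspond to the traces on $G$ vanishing outside the normal subgroup
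\[G_\beta:=\Bigl\{g\in G\Bigm|\sum_{i:\,gi\neq i}N_i^{-\beta}<\infty\Bigr\}.\]

Here $X=\bigoplus_\Omega\N$, and $g|_x$ is always the class of $g$. The point $m(g,x)$ is obtained by replacing $x$ by its maximum on each cycle of $g$, provided the result has finite support. Put $r_i:=N_i^{-\beta}$, and write $r_c$ for its value on a cycle $c$. If $F$ consists of the generators indexed by a finite set $A\subset\Omega$, inclusion-exclusion gives
\[\frac{\tau_F}{\tau_F(1)}=\frac{\tau}{\gamma_A},\qquad\text{where }\ \gamma_A(g):=\prod_{i\in A}(1-r_i)\prod_{c\cap A\neq\emptyset}\bigl(1-r_c^{|c|}\bigr)^{-1}.\]
As $A$ grows, $\gamma_A(g)$ decreases to $\gamma(g):=\prod_c(1-r_c)^{|c|}(1-r_c^{|c|})^{-1}$. This lies between $\prod_{gi\neq i}(1-r_i)$ and its square root, so it is positive exactly on $G_\beta$. If $\tau$ is $\beta$-subinvariant, then $|\tau|\leq\gamma_A$ for all $A$. Hence $\tau':=\lim_A\tau/\gamma_A$ is a trace vanishing outside $G_\beta$, and $\tau=\gamma\tau'$.

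Conversely, let $\tau'$ be such a trace and $\tau:=\gamma\tau'$. Let $\mu$ be the product measure on $\N^\Omega$ with $\mu(\xi_i=k)=(1-r_i)r_i^k$. Summing a geometric series on each cycle gives $\mu\{\xi\mid g\xi=\xi,\ \xi\geq x\}=\gamma(g)N_{m(g,x)}^{-\beta}$. Therefore
\[\tau_F(g)=\tau'(g)\,\mu\{\xi\mid g\xi=\xi\text{ and }\xi\not\geq z\text{ for all }z\in F\}\]
for every finite $F\subset X$. The second factor is an integral of indicator functions of subgroups, so it is positive definite. Thus $\tau\in\Tsub_\beta$, and Theorem~\ref{thm:main}~(1) proves the claim.
\end{example}

\section{Algebraic constraints}\label{sec:constraints}

For the rest of the paper, $N$ is a discrete scale and $\beta>0$. The first result makes explicit the fact from \cite{NS} that a $\kms_\beta$-state is determined on $C^*(K)$.

\begin{proposition}\label{prop:necessary}
Let $\psi$ be a $\kms_\beta$-state and $\tau=\tau_\psi$. Then $\psi=\phi_{\beta,\tau}$ on $\Sigma$, and $\tau$ is $\beta$-subinvariant.
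\end{proposition}

\begin{proof}
Let $\theta=v_sv_t^*$. If $N_\theta\neq1$, then $\psi(\theta)=0$ by \eqref{eq:kms} with $\theta'=1$, and $\phi_{\beta,\tau}(\theta)=0$ by Lemma~\ref{lem:least}. So let $N_\theta=1$. For $x\geq[t]$ we have $\theta e_x=e_{\theta x}\theta e_x$, and \eqref{eq:kms} gives $\psi(\theta e_x)=\psi(\theta e_{x\vee\theta x})$. Let $(x_k)$ be the sequence of Lemma~\ref{lem:least} starting at $x_0=[t]$. Since $\theta=\theta e_{x_0}$, we obtain
\[\psi(\theta)=\psi(\theta e_{x_k})=\psi(e_{x_k}\theta e_{x_k})\quad\text{for all } k.\]
In particular $|\psi(\theta)|\leq\psi(e_{x_k})=N_{x_k}^{-\beta}$. So $\psi(\theta)=0$ if $\theta$ has no fixed point. Otherwise $x_k=m(\theta)=[r]$ for large $k$, and $\theta v_r=v_ru_g$ with $g$ in the class $\theta|_{m(\theta)}$. Then
\[\psi(\theta)=\psi(v_ru_gv_r^*)=N_r^{-\beta}\tau(g)=\phi_{\beta,\tau}(\theta).\]

Finally, let $q=\prod_{z\in F}(1-e_z)$. Then $\tau_F(g)=\psi(u_gq)=\psi(qu_gq)$, which is positive definite in $g$.
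\end{proof}

The algebraic part of the KMS-condition holds for every trace, so positivity will be the only obstruction.

\begin{lemma}\label{lem:algebraic}
Let $\tau\in T(G)$ and $\phi=\phi_{\beta,\tau}$. For nonzero $\theta,\theta'\in\Sigma$, $x\in X$ and $f\in\CD$ we have
\begin{enumerate}[(i)]
\item $\phi(\theta\theta')=N_\theta^{-\beta}\phi(\theta'\theta)$, and
\item $\phi(\theta e_xf)=\phi(\theta e_{m(\theta,x)}f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $z\mapsto\theta z$ is an order isomorphism from the fixed points of $\theta'\theta$ onto those of $\theta\theta'$, with inverse given by $\theta'$. It multiplies the scale by $N_\theta$. If $\theta'\theta y=yg$ for some $y\in Y$, then $\theta\theta'(\theta y)=(\theta y)g$. This proves (i).

For (ii) we may take $f=e_z$. Then $\theta e_xe_z$ and $\theta e_{m(\theta,x)}e_z$ act as restrictions of $\theta$ and have the same fixed points in $X$.
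\end{proof}

\section{Reconstruction for graded scales}\label{sec:reconstruction}

Let $N$ be graded, and put $\Delta_{I,\beta}:=\prod_{p\in I}(1-t_p(\beta)L_p)$ for finite $I\subset\CP$. Identity \eqref{eq:rec} below is a form of the reconstruction formula in \cite[Lemma~10.1]{LR} and \cite[Section~7]{ABLS}. We need it for $\phi_{\beta,\tau}$, which is not yet known to be positive.

\begin{proposition}\label{prop:graded}
The assertions of Theorem~\ref{thm:main}~(2) hold.
\end{proposition}

\begin{proof}
Let $U_\beta$ be the set of traces $\tau$ for which every $\Delta_{I,\beta}\tau$ is positive definite. By Lemma~\ref{lem:graded}~(ii),
\begin{equation}\label{eq:ugez}
\phi_{\beta,\tau}(u_ge_z)=\begin{cases}N_z^{-\beta}\tau(g|_z)&\text{if } gz=z,\\0&\text{otherwise.}\end{cases}
\end{equation}
Hence $\phi_{\beta,\tau}(u_ge^{(n)})=t_n(L_n\tau)(g)$. For $F=\bigcup_{p\in I}X_p$, Lemma~\ref{lem:graded}~(i) gives
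\[\prod_{z\in F}(1-e_z)=\prod_{p\in I}(1-e^{(p)})=\sum_{J\subset I}(-1)^{|J|}e^{(\prod_{p\in J}p)}.\]
So $\tau_F=\Delta_{I,\beta}\tau$, and $\Tsub_\beta\subset U_\beta$.

Evaluating $\Delta_{\{p\},\beta}\tau$ at the identity shows that $U_\beta$ is empty unless all $t_p\leq1$. If all $t_p\leq1$, then $U_\beta$ contains every common fixed point of the $L_p$ in $T(G)$. One exists by the Markov--Kakutani theorem.

For $\beta'>\beta$ and $c_p:=N_p^{\beta-\beta'}\in(0,1)$ we have
\[1-t_p(\beta')L_p=(1-c_p)+c_p\bigl(1-t_p(\beta)L_p\bigr).\]
Thus $\Delta_{I,\beta'}$ is a convex combination of the $\Delta_{J,\beta}$ with $J\subset I$, and $U_\beta\subset U_{\beta'}$.

Now let $\tau\in U_\beta$, and suppose first that all $t_p<1$. Given a finite $F\subset X$, choose a finite $I\subset\CP$ such that $F$ lies in $X_I:=\bigcup_{n\in\langle I\rangle}X_n$. Put $\rho:=\Delta_{I,\beta}\tau$. The Neumann series gives $\tau=\sum_{n\in\langle I\rangle}t_nL_n\rho$. By \eqref{eq:ugez} and Lemma~\ref{lem:graded}~(ii), it follows that
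\begin{equation}\label{eq:rec}
\phi_{\beta,\tau}(u_ge_z)=\sum_{x\in X_I,\ x\geq z,\ gx=x}N_x^{-\beta}\rho(g|_x)\quad\text{for } z\in X_I,
\end{equation}
with absolute convergence. The set $X_I$ contains all existing joins of its finite subsets. Choosing $y_x\in Y$ over each $x$, we obtain by inclusion-exclusion
\[\tau_F(g)=\sum_xN_x^{-\beta}\,\omega_{y_x,\rho}(u_g),\]
where $x$ runs over the points of $X_I$ that lie above no point of $F$. This function is positive definite, so $\tau\in\Tsub_\beta$.

For general $\tau\in U_\beta$ and $\beta'>\beta$, we have $\tau\in U_{\beta'}$ and all $t_p(\beta')<1$. Hence $\tau\in\Tsub_{\beta'}$. Each $\tau_F(g)$ depends continuously on the inverse temperature, so
\[U_\beta\subset\bigcap_{\beta'>\beta}\Tsub_{\beta'}\subset\Tsub_\beta\subset U_\beta.\qedhere\]
\end{proof}

\section{Construction of KMS-states}\label{sec:construction}

We return to an arbitrary discrete scale. Fix $\tau\in\Tsub_\beta$ and write $\phi=\phi_{\beta,\tau}$. For $x\in X$ and finite $F\subset X$, put $q(x,F):=e_x\prod_{z\in F}(1-e_z)\in\CD$. Then
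\begin{equation}\label{eq:split}
q(x,F)=q(x\vee z,F)+q(x,F\cup\{z\}).
\end{equation}
We also allow $\infty$ in these formulas, with $e_\infty=0$.

\begin{lemma}\label{lem:cell}
For $x\in X$ and finite $F$, there is a positive functional $\omega^{x,F}$ on $\CQ_N(S)$ such that, for all $\theta\in\Sigma$,
\[\omega^{x,F}(\theta)=\begin{cases}\phi(\theta\,q(x,F))&\text{if } \theta x=x,\\0&\text{otherwise.}\end{cases}\]
Moreover, $|\phi(\theta\,q(x,F))|\leq N_x^{-\beta}$ for all $\theta\in\Sigma$.
\end{lemma}

\begin{proof}
Let $x=[r]$, $y=[r,1]$ and $F':=\{z'\in X\mid rz'=x\vee z\text{ for some }z\in F\}$. Then $q(x,F)=v_r\,q(o,F')\,v_r^*$. If $\theta y=yg$, then Lemma~\ref{lem:induced}~(ii) and Lemma~\ref{lem:algebraic}~(i) give
\[\phi(\theta\,q(x,F))=\phi(v_ru_g\,q(o,F')\,v_r^*)=N_x^{-\beta}\tau_{F'}(g).\]
As $\tau_{F'}$ is positive definite, we can take $\omega^{x,F}:=N_x^{-\beta}\omega_{y,\tau_{F'}}$.

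In particular, $\phi(q(x,F))=\|\omega^{x,F}\|\geq0$ for all $x$ and $F$. By \eqref{eq:split}, this number decreases as $F$ grows, so it is at most $\phi(e_x)=N_x^{-\beta}$. Now let $\theta$ be arbitrary and $x':=m(\theta,x)$. By Lemma~\ref{lem:algebraic}~(ii), $\phi(\theta\,q(x,F))=\phi(\theta\,q(x',F))$. This is $0$ if $x'=\infty$. Otherwise it equals $\omega^{x',F}(\theta)$, whose modulus is at most $N_{x'}^{-\beta}\leq N_x^{-\beta}$.
\end{proof}

Each decomposition of $1$ into elements $q(x,F)$ thus yields a state. It can differ from $\phi$ at $\theta$ because of the pieces whose base point $x$ is not fixed by $\theta$. Moving such a base point up to a fixed point of $\theta$ may spoil it for another element of $\Sigma$, and this process need not terminate. We show that the number of unfinished pieces grows only polynomially, whereas their weights decay exponentially.

\begin{proposition}\label{prop:construction}
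There is a $\kms_\beta$-state $\psi$ with $\psi=\phi$ on $\Sigma$. In particular, $\tau_\psi=\tau$.
\end{proposition}

\begin{proof}
Fix a set $\Theta\subset\Sigma\setminus\{0\}$ with $k<\infty$ elements. A \emph{cell} is a triple $(x,F,D)$, with $x\in X$, $F$ finite and $D\subset\Theta$, such that
\[\phi(\theta\,q(x,F)f)=0\quad\text{for all } \theta\in D,\ f\in\CD.\]
The cell is \emph{settled} if every $\theta\in\Theta\setminus D$ fixes $x$. In that case
\begin{equation}\label{eq:settled}
\omega^{x,F}(\theta)=\phi(\theta\,q(x,F))\quad\text{for all }\theta\in\Theta.
\end{equation}
Indeed, if $\theta$ does not fix $x$, then $\theta\in D$ and both sides vanish.

If the cell is not settled, choose $\theta\in\Theta\setminus D$ not fixing $x$, and put $x':=m(\theta,x)>x$. We \emph{split} the cell into
\[(x',F,D)\quad\text{and}\quad(x,F\cup\{x'\},D\cup\{\theta\}),\]
discarding the first triple if $x'=\infty$. By \eqref{eq:split}, the new idempotents add up to $q(x,F)$. They are multiples of $q(x,F)$ in $\CD$, so the condition for elements of $D$ is inherited. Lemma~\ref{lem:algebraic}~(ii) gives $\phi(\theta e_x(1-e_{x'})f)=0$ for all $f\in\CD$, which is the condition for $\theta$. Hence the new triples are cells.

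Start with the cell $(o,\emptyset,\emptyset)$, and in each round split all unsettled cells. Let $\mathcal C_n$ be the family obtained after $n$ rounds. Then $\sum_{\mathcal C_n}q(x,F)=1$ in $\C\Sigma$, so $\psi_n:=\sum_{\mathcal C_n}\omega^{x,F}$ is a positive functional with $\psi_n(1)=\phi(1)=1$.

An unsettled cell in $\mathcal C_n$ results from $n$ successive splittings, and it is determined by the choice of the first or second triple in each of them. The second choice enlarges $D$, so it occurs at most $k$ times. There are therefore at most $(n+1)^k$ unsettled cells. By \eqref{eq:gap}, the first choice multiplies $N_x$ by at least $\lambda$, so each unsettled cell has $N_x\geq\lambda^{n-k}$. Now \eqref{eq:settled} and Lemma~\ref{lem:cell} give
\[|\psi_n(\theta)-\phi(\theta)|\leq(n+1)^k\lambda^{-\beta(n-k)}\longrightarrow0\quad\text{for all }\theta\in\Theta.\]

Since $\Theta$ was arbitrary, weak$^*$ compactness yields a state $\psi$ on $\CQ_N(S)$ that agrees with $\phi$ on $\Sigma$. It satisfies \eqref{eq:kms} by Lemma~\ref{lem:algebraic}~(i). Finally, $\psi(u_g)=\tau(g)$ because $m(u_g)=o$.
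\end{proof}

\section{Parametrisation within the critical interval}\label{sec:critical}

In this section $N$ is graded and $S$ has finite propagation at fixed points. The finite set $C_g$ contains the class of $g$. By \eqref{eq:cocycle}, it contains $C_h$ whenever it contains the class of $h$. Hence there are commuting matrices $M_p$ on $\C^{C_g}$ with
\[(L_pf)|_{C_g}=M_p(f|_{C_g}).\]
They are \emph{substochastic}: their entries are nonnegative and their row sums are at most $1$.

This reduces part (3) of the theorem to a statement about infinite products of such matrices. The idea of extracting an idempotent from the tails of the product is borrowed from the theory of infinite convolutions, see \cite{Csi}. The condition on eigenvalues that arises is reminiscent of the Delange--Hal\'asz condition for multiplicative functions.

\begin{lemma}\label{lem:matrix}
Let $(M_p)_{p\in J}$ be a countable family of commuting substochastic matrices on $V=(\C^k,\|\cdot\|_\infty)$, and let $w_p>0$. For finite $I\subset J$, put $R_I:=\prod_{p\in I}(1+w_p(1-M_p))^{-1}$. Let
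\[V_+:=\Bigl\{f\in V\Bigm|\sum_{p\in J}w_p\|f-M_pf\|<\infty\Bigr\}.\]
\begin{enumerate}[(i)]
\item The subspace $V_+$ is invariant under all $M_p$. On $V_+$, the operators $R_I$ and $R_I^{-1}$ converge to mutually inverse operators as $I\nearrow J$.
\item If $\sup_I\|R_I^{-1}f\|<\infty$, then $f\in V_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $t=w_p/(1+w_p)$ we have $R_{\{p\}}=(1-t)\sum_{i\geq0}t^iM_p^i$. So every $R_I$ is substochastic, and hence a contraction.

The space $V_+$ is invariant because the $M_p$ are commuting contractions. It is finite-dimensional, so $\sum_pw_p\|(1-M_p)|_{V_+}\|<\infty$. Both $R_{\{p\}}^{-1}-1=w_p(1-M_p)$ and $1-R_{\{p\}}=w_pR_{\{p\}}(1-M_p)$ are therefore absolutely summable on $V_+$. This proves (i).

For (ii), decompose $V$ into the joint generalised eigenspaces $V_\chi$ of the $M_p$, where $\chi=(\chi_p)_{p\in J}$ and $|\chi_p|\leq1$. The eigenvalue $r_p$ of $R_{\{p\}}$ on $V_\chi$ satisfies
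\[|r_p|^{-1}=|1+w_p(1-\chi_p)|\geq1+w_p(1-\operatorname{Re}\chi_p)\geq1.\]
Let $W$ be the sum of those $V_\chi$ with $\prod_p|r_p|>0$, and let $W_0$ be the sum of the others. Then
\begin{equation}\label{eq:eigen}
\sum_pw_p(1-\operatorname{Re}\chi_p)<\infty\quad\text{whenever } V_\chi\subset W.
\end{equation}

\emph{Step 1: for each finite $I_0\subset J$, $\|R_{I\setminus I_0}|_{W_0}\|\to0$ as $I\nearrow J$.}
Let $V_\chi\subset W_0$ and $\varepsilon>0$. Choose disjoint finite sets $J_1,\dots,J_k\subset J\setminus I_0$ such that each $\varrho_i:=\prod_{p\in J_i}r_p$ has modulus at most $\varepsilon$. The $k$ operators $R_{J_i}-\varrho_i$ commute and are nilpotent on $V_\chi$, so their product vanishes there. Expanding the product gives $\|R_{J_1\cup\dots\cup J_k}|_{V_\chi}\|\leq(1+\varepsilon)^k-1$. The same bound holds for every larger index set, which proves the claim.

\emph{Step 2: the projection $E$ onto $W$ along $W_0$ is substochastic.}
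By Step 1, there are finite sets $I_1\subset I_2\subset\cdots$ with union $J$ such that $R_{I_{n+1}\setminus I_n}\to0$ on $W_0$. Let $B$ be a limit point of these matrices. It is substochastic and vanishes on $W_0$. On each $V_\chi\subset W$ it has a single eigenvalue, and this has modulus $1$ because the tails of $\prod_p|r_p|$ tend to $1$. The powers of $B$ are bounded, so $B$ is scalar on each such $V_\chi$. A sequence of positive powers of $B$ therefore converges to $E$.

\emph{Step 3: $W\subset V_+$.}
Regard $E$ as the transition matrix of a finite Markov chain with killing, so that $W$ is its space of harmonic functions. Let $A_1,\dots,A_\ell$ be its recurrent classes, and let $h_i$ be the probability of entering $A_i$, as a function of the starting point. A harmonic function is constant on each $A_i$, and almost surely the chain is killed or enters one of these classes. Hence $h_1,\dots,h_\ell$ is a basis of $W$. We have $h_i\geq0$, $\sum_ih_i\leq1$ and $h_i|_{A_j}=\delta_{i,j}$. The coordinates with respect to this basis thus identify $W$ with $(\C^\ell,\|\cdot\|_\infty)$, preserving both norm and order.

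In these coordinates $M_p|_W$ is a positive contraction, that is, a substochastic matrix $(m_{ij})$. Consequently
\[\|(1-M_p)|_W\|\leq2\sum_i(1-m_{ii})=2\sum_{V_\chi\subset W}\dim V_\chi\,(1-\operatorname{Re}\chi_p).\]
By \eqref{eq:eigen}, it follows that $W\subset V_+$.

Finally, suppose that $R_I^{-1}f$ is bounded. Then $(1-E)f=R_I(1-E)R_I^{-1}f$ tends to $0$ by Step 1. So $f\in W\subset V_+$.
\end{proof}

\begin{proposition}\label{prop:as}
If $t_p\leq1$ for all $p$, then $R=\lim_IR_I$ is an affine homeomorphism from $\Tas_\beta$ onto $\Tsub_\beta$.
\end{proposition}

\begin{proof}
For $p\in\CP_\beta$, put $w_p:=t_p/(1-t_p)$. Then $R_{\{p\}}=(1+w_p(1-L_p))^{-1}$, so the restriction of $R_I$ to $C_g$ is the matrix of Lemma~\ref{lem:matrix}. Each $R_I$ is an infinite convex combination of the $L_n$, and so preserves $T(G)$.

If $t_p=1$, then $(1-L_p)\tau$ vanishes at the identity, so it is positive definite only if it is zero. By Proposition~\ref{prop:graded}, a trace $\tau$ is therefore $\beta$-subinvariant if and only if
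\begin{equation}\label{eq:char}
L_p\tau=\tau\ \text{ for } p\notin\CP_\beta,\qquad R_I^{-1}\tau\in T(G)\ \text{ for all finite } I\subset\CP_\beta.
\end{equation}

Let $\mathcal V$ be the space of class functions that are fixed by $L_p$ for $p\notin\CP_\beta$, and whose restriction to each $C_g$ lies in the corresponding space $V_+$. Then $\Tas_\beta=\mathcal V\cap T(G)$. By Lemma~\ref{lem:matrix}~(i), $R_I$ and $R_I^{-1}$ converge pointwise on $\mathcal V$ to mutually inverse linear maps $R,R^{-1}\colon\mathcal V\to\mathcal V$. Both are continuous, since their values at $g$ are fixed linear combinations of values on the finite set $C_g$.

Let $\tau\in\Tas_\beta$. For finite $I_0\subset\CP_\beta$, the function $R_{I_0}^{-1}R\tau=\lim_IR_{I\setminus I_0}\tau$ is a trace. So $R\tau\in\Tsub_\beta$ by \eqref{eq:char}.

Conversely, let $\tau\in\Tsub_\beta$. The functions $R_I^{-1}\tau$ are traces, and so are bounded by $1$. Lemma~\ref{lem:matrix}~(ii) shows that $\tau\in\mathcal V$. Then $R^{-1}\tau$ lies in $\mathcal V$ and is a limit of traces. Hence $R^{-1}\tau\in\Tas_\beta$.
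\end{proof}

It remains to prove part (4). If $h\in H$, then \eqref{eq:cocycle} shows that every class $h|_x$ lies in $H$. So the $L_n$ act on functions on $H$ that are invariant under conjugation by $G$. The estimate in the next proof adapts the counting argument of \cite[Section~7]{LRRW} and \cite[Section~9]{ABLS} to actions that are not faithful.

\begin{proposition}\label{prop:period}
If $t_p=1$ for all $p$, then restriction to $H$ is an affine homeomorphism from $\Tsub_\beta$ onto the set of $G$-invariant traces on $H$ that are fixed by every $L_p$.
\end{proposition}

\begin{proof}
By \eqref{eq:char}, $\Tsub_\beta$ consists of the traces fixed by every $L_n$. Fix $g\in G$. Each element of $G\setminus H$ moves some point of $X$, and hence every point above it. As $C_g$ is finite, there is $n_0\in P$ such that every element of $G\setminus H$ whose class is in $C_g$ moves a point of $X_{n_0}$. Put $\delta:=1-|X_{n_0}|^{-1}$.

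If a bounded class function $f$ vanishes on $H$, then so does each $L_nf$, and $\max_{C_g}|L_{n_0}f|\leq\delta\max_{C_g}|f|$. Thus
\begin{equation}\label{eq:decay}
|(L_nf)(g)|\leq\delta^j\|f\|_\infty\quad\text{whenever $j\geq1$ and $n_0^j$ divides $n$.}
\end{equation}
Applied to the difference of two elements of $\Tsub_\beta$ that agree on $H$, this proves injectivity.

Now let $\rho$ be a $G$-invariant trace on $H$ fixed by every $L_p$, and extend it by zero to a trace on $G$. For each $m\in P$, the function $L_m\rho-\rho$ vanishes on $H$ and has norm at most $2$. By \eqref{eq:decay}, the net $(L_n\rho)_{n\in P}$, directed by divisibility, is pointwise Cauchy. Its limit is a trace that extends $\rho$ and is fixed by every $L_m$. So restriction is a continuous affine bijection on a compact set, and hence a homeomorphism.
\end{proof}

\section{Open questions}\label{sec:questions}

Two hypotheses limit the scope of Theorem~\ref{thm:main}. Discreteness of the scale is used both in Lemma~\ref{lem:least} and in the counting argument of Proposition~\ref{prop:construction}.

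\begin{question}
If $1$ is not isolated in $N(S)$, is a $\kms_\beta$-state with $\beta>0$ still determined by its restriction to $C^*(\ker N)$?
\end{question}

Without finite propagation at fixed points, parts (1) and (2) still apply, but we have not solved the subinvariance condition in general. The case of $\N^\times\ltimes\Z$ in \cite{LS} suggests that arithmetic estimates may be needed.

\begin{question}
For which graded scales does $R$ define a bijection from $\Tas_\beta$ onto $\Tsub_\beta$?
\end{question}

\begin{question}
In the situation of Theorem~\ref{thm:main}~(3), how does the von Neumann type of an extremal $\kms_\beta$-state depend on the corresponding trace?
\end{question}

\end{document}
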